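# Restricted sumsets via balanced monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Yeh bounded from below the number of sums $a_1+\cdots+a_n$ in a field subject to $a_i\in A_i$ and $a_i-a_j\notin S_{ij}$. We prove their theorem by choosing a most balanced monomial of one polynomial and differentiating. No constant term identity or interpolation formula is used, and no coefficient is evaluated. The argument also removes one of the two hypotheses on the characteristic, and it yields the other two main theorems of their paper.

## 1. Introduction

Throughout, $F$ is a field and $p$ is the additive order of its identity, so that $p$ is a prime or $\infty$. For positive integers $k,m,n$ we put
$$L=(k-1-m(n-1))n.$$
Given finite subsets $A_1,\ldots,A_n$ and $S_{ij}$ $(1\le i<j\le n)$ of $F$, consider
$$C=\{a_1+\cdots+a_n:\ a_i\in A_i,\ \text{and}\ a_i-a_j\notin S_{ij}\ \text{if}\ i<j\}.\tag{1.1}$$
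We recall four lower bounds for $|C|$.

(i) (Dias da Silva and Hamidoune [DH]) If all the $A_i$ are the same $k$-element set and every $S_{ij}$ is $\{0\}$, then $|C|\ge\min\{p,(k-n)n+1\}$.

(ii) (Hou and Sun [HS]) If $|A_i|=k$, $|S_{ij}|\le 2m$ and $p>\max\{mn,L\}$, then $|C|\ge L+1$.

(iii) (Sun and Yeh [SY, Theorem 1.1]) If $|A_i|=k-n+i$, $|S_{ij}|<2m$ and $p>\max\{mn,L\}$, then $|C|\ge L+1$.

(iv) (Zhao [Zh]) For sets as in (ii), the condition $p>mn$ alone gives $|C|\ge\min\{p,L+1\}$.

The polynomial method of [ANR] reduces such bounds to the nonvanishing of a coefficient. It rests on the following theorem, the only result that our proofs quote.

**Combinatorial Nullstellensatz** (Alon [Al]). *Suppose that $g\in F[x_1,\ldots,x_n]$ has degree $d_1+\cdots+d_n$ and a nonzero coefficient at $x_1^{d_1}\cdots x_n^{d_n}$. If $A_i\subseteq F$ and $|A_i|>d_i$ for each $i$, then $g$ does not vanish identically on $A_1\times\cdots\times A_n$.*

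The coefficient needed for (iii) was computed in [SY] from an identity of [HS], which contains the equal parameter case of Dyson's constant term identity. Result (iv) was derived from Aomoto's constant term identity.

The simplest earlier proof of (iii) known to us is due to Károlyi, Nagy, Petrov and Volkov [KNPV, Example 3.3]. They construct an auxiliary polynomial and a punctured grid on which it has exactly one nonzero value. The coefficient is then obtained from the interpolation formula of Lasoń [La] and Karasev and Petrov [KP]. Balandraud [B] pointed out that arguments of this type can omit the final evaluation.

That proof is already short, and our simplification lies in the ingredients. We need neither the interpolation formula nor an auxiliary polynomial and grid. Instead we take a monomial whose exponents are as balanced as possible, and the product rule shows that they differ by at most one. This is done in Section 2, and the three theorems below are deduced in Section 3.

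**Theorem 1.1.** *Let $p>mn$. Let $A_1,\ldots,A_n$ be nonempty subsets of $F$ with $|A_i|=k-n+i$, and let $|S_{ij}|<2m$ for $1\le i<j\le n$. Then the set (1.1) satisfies*
$$|C|\ge\min\{p,\ (k-1-m(n-1))n+1\}.$$

*Remark 1.1.* For $p>L$ this is exactly (iii). For $p\le L$ it extends (iii) in the way that (iv) extends (ii), and our proof does not distinguish the two cases.

**Theorem 1.2** ([SY, Theorem 1.2]). *Let $q$ be a positive odd integer, and let $\zeta_1,\ldots,\zeta_n\in\mathbb C$ be distinct with $\zeta_i^q=1$. Suppose that $A_i,S_{ij}\subseteq\mathbb C$ satisfy $|A_i|=k$ and $|S_{ij}|<2m$. Then there are at least $L+1$ different sums $a_1+\cdots+a_n$ with $a_i\in A_i$ and*
$$a_i\zeta_i\ne a_j\zeta_j,\qquad a_i-a_j\notin S_{ij}\qquad(1\le i<j\le n).$$

**Theorem 1.3** ([SY, Theorem 1.3]). *For $1\le i\le n$ let $\alpha_i$ be a positive real number, $b_i$ an integer, and $A_i$ a set of $k$ integers. For $i<j$ let $m_{ij}$ be an integer exceeding $2|x-y|$ for all $x\in A_i$ and $y\in A_j$. Then there are at least $(k-n)n+1$ different sums $a_1+\cdots+a_n$ with $a_i\in A_i$ and*
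$$a_i\alpha_i\ne a_j\alpha_j,\qquad a_i+b_i\not\equiv a_j+b_j\pmod{m_{ij}}\qquad(1\le i<j\le n).$$

## 2. Balanced monomials of certain polynomials

The coefficient of a monomial $M$ in $P\in F[x_1,\ldots,x_n]$ is denoted by $[M]P$, and $M$ *occurs* in $P$ if $[M]P\ne0$. A monomial is *balanced* if any two of its $n$ exponents differ by at most one. We write
$$\partial_i=\frac{\partial}{\partial x_i},\qquad s=x_1+\cdots+x_n,\qquad \Delta=\Delta_n=\prod_{1\le i<j\le n}(x_j-x_i).$$

**Lemma 2.1.** *Let $P=(x_i-x_j)Q$ be symmetric in $x_i$ and $x_j$. Let $M$ be a monomial in which $x_i$ and $x_j$ have exponents $u$ and $v$, where $u\le v$. Then*
$$2[M]Q=\sum_{0\le t<v-u}[x_iM_t]P,\qquad\text{where } M_t=M(x_i/x_j)^t.\tag{2.1}$$

*Proof.* Since $[x_iM_t]P=[M_t]Q-[M_{t+1}]Q$, the sum telescopes to $[M]Q-[M_{v-u}]Q$. Interchanging $x_i$ and $x_j$ takes $M$ to $M_{v-u}$ and $Q$ to $-Q$. ∎

**Theorem 2.1.** *If $mn<p$ and $0\le N<p$, then a balanced monomial occurs in $P=\Delta^{2m}s^N$.*

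*Proof.* We use induction on $n$. The case $n=1$ is clear, so let $n\ge2$.

First we check that $P$ has a monomial with all exponents less than $p$. This is obvious if $p=\infty$. For finite $p$ it means that $P$ lies outside the ideal $I=(x_1^p,\ldots,x_n^p)$. By induction, $(x_1\cdots x_{n-1})^{m(n-2)}$ occurs in $\Delta_{n-1}^{2m}$. Setting $x_n=0$, we see that $(x_1\cdots x_{n-1})^{mn}$ occurs in $\Delta^{2m}$, so $\Delta^{2m}\notin I$. The derivation $D=\partial_1+\cdots+\partial_n$ maps $I$ into itself and kills $\Delta$. As $D^NP=n^NN!\,\Delta^{2m}\notin I$, we get $P\notin I$.

Among the monomials occurring in $P$, choose one whose largest exponent $a$ is least. Subject to this, let the number $r$ of exponents equal to $a$ be least. Let $c\ne0$ be its coefficient. Then $a<p$, and $a\ge(\deg P)/n\ge m(n-1)$. By our choice,

$(*)$ *no monomial of $P$ has all exponents at most $a$ and fewer than $r$ of them equal to $a$.*

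Suppose that the chosen monomial is not balanced. Then $r<n$. As $P$ is symmetric, we may write this monomial as $x_1M$, where in $M$ the exponent of $x_1$ is $a-1$ and that of $x_n$ is at most $a-2$. Exactly $r-1$ exponents of $M$ equal $a$. Since $\partial_1-\partial_n$ kills $s$, the product rule gives
$$\partial_1P-\partial_nP=m\sum_{j\ne1}\frac{2P}{x_1-x_j}-m\sum_{j\ne n}\frac{2P}{x_n-x_j}.\tag{2.2}$$

We compare the coefficients of $M$. The left side gives $ac$, because $x_nM$ does not occur in $P$ by $(*)$. For a fraction on the right, let $u\le v$ be the exponents in $M$ of the two variables in its denominator, and apply (2.1).

If $u\le a-2$, the fraction contributes nothing. Indeed, each monomial in the sum (2.1) arises from $M$ on replacing $u,v$ by two exponents that are at most $v$ and have sum $u+v+1<2a$. This cannot increase the number of exponents equal to $a$, so $(*)$ applies.

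There remain the fractions $2P/(x_1-x_j)$ with $u=a-1$. For $v=a-1$ the sum (2.1) is empty. For $v=a$, which happens for $r-1$ values of $j$, it is the single term $[x_1M]P=c$. Therefore
$$ac=m(r-1)c.$$
This is impossible, since $c\ne0$ and $0<a-m(r-1)<p$. ∎

*Remark 2.1.* The statement of Theorem 2.1 also follows from the exact formula in [Zh, Section 2]; our contribution is the proof. Differentiating a power of $\Delta$ and treating the resulting fractions by transpositions is Aomoto's device for Selberg's integral [Ao]. Related symmetry arguments for constant terms appear in Stembridge [St] and Zeilberger [Ze]. Those authors derive and solve recurrences, whereas we use a single relation at an extremal monomial.

Now put $f_N=\Delta^{2m-1}s^N$. This polynomial changes sign when two variables are interchanged.

**Corollary 2.1.** *If $mn<p$ and $0\le N<\min\{p,L+1\}$, then some monomial $x_1^{d_1}\cdots x_n^{d_n}$ with $d_i<k-n+i$ for all $i$ occurs in $f_N$.*

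*Proof.* The degree of $\Delta f_N$ is $N+mn(n-1)\le(k-1)n$. So the balanced monomial given by Theorem 2.1 has all exponents less than $k$. It is a multiple of a monomial of $f_N$, whose exponents are then also less than $k$. By antisymmetry these exponents are distinct (note that $p>2$ if $n\ge2$), and we may arrange them as $d_1<\cdots<d_n<k$. ∎

The next corollary is needed only for Theorems 1.2 and 1.3. The way the permanent arises is taken from [SY, Theorem 2.1].

**Corollary 2.2.** *Let $F=\mathbb C$ and $L\ge0$. Suppose that $\alpha_1,\ldots,\alpha_n\in\mathbb C$ satisfy*
$$\operatorname{per}(\alpha_j^{i-1}):=\sum_{\sigma}\prod_{i=1}^n\alpha_{\sigma(i)}^{i-1}\ne0,$$
*where $\sigma$ runs over the permutations of $\{1,\ldots,n\}$. Then $(x_1\cdots x_n)^{k-1}$ occurs in $f_L\prod_{i<j}(\alpha_jx_j-\alpha_ix_i)$.*

*Proof.* As $\deg f_L=\sum_{i=1}^n(k-i)$, the exponents given by Corollary 2.1 for $N=L$ are exactly $k-n,\ldots,k-1$. Hence $h=[x_1^{k-1}\cdots x_n^{k-n}]f_L\ne0$. If $\varepsilon(\sigma)$ is the sign of $\sigma$, then Vandermonde's formula and antisymmetry give
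$$\prod_{i<j}(\alpha_jx_j-\alpha_ix_i)=\sum_\sigma\varepsilon(\sigma)\prod_{i=1}^n(\alpha_{\sigma(i)}x_{\sigma(i)})^{i-1}
\quad\text{and}\quad
\Big[\prod_{i=1}^nx_{\sigma(i)}^{k-i}\Big]f_L=\varepsilon(\sigma)h.$$
So the coefficient in question is $h\operatorname{per}(\alpha_j^{i-1})\ne0$. ∎

## 3. Proofs of Theorems 1.1–1.3

*Proof of Theorem 1.1.* Suppose that $N=|C|<\min\{p,L+1\}$. The polynomial
$$g=\prod_{z\in C}(s-z)\prod_{1\le i<j\le n}\bigg((x_j-x_i)^{2m-1-|S_{ij}|}\prod_{e\in S_{ij}}(x_j-x_i+e)\bigg)\tag{3.1}$$
vanishes on $A_1\times\cdots\times A_n$, and its homogeneous part of highest degree is $f_N$. By Corollary 2.1, this part has a monomial $x_1^{d_1}\cdots x_n^{d_n}$ with $d_i<|A_i|$ for all $i$. This contradicts the Combinatorial Nullstellensatz. ∎

*Remark 3.1.* If we replace $2m-1$ by $2m$ in (3.1) and use Theorem 2.1 directly, the same lines prove (ii) and (iv).

*Proof of Theorem 1.2.* We first show that $\operatorname{per}(\zeta_j^{i-1})\ne0$, by the parity argument of Dasgupta, Károlyi, Serra and Szegedy [DKSS]. In the ring of algebraic integers, this permanent is congruent modulo $2$ to the determinant $\prod_{i<j}(\zeta_j-\zeta_i)$. Each factor $\zeta_j-\zeta_i$ divides
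$$\prod_{\omega^q=1,\ \omega\ne1}(1-\omega)=q.$$
If the permanent vanished, then $q^{n(n-1)/2}/2$ would be an algebraic integer, which is false for odd $q$.

Now let $C$ denote the set of sums in the theorem, and suppose that $|C|\le L$. Define $g$ by (3.1) with this $C$. Then
$$g\,s^{L-|C|}\prod_{1\le i<j\le n}(\zeta_jx_j-\zeta_ix_i)$$
vanishes on $A_1\times\cdots\times A_n$. Its part of highest degree is $f_L\prod_{i<j}(\zeta_jx_j-\zeta_ix_i)$, in which $(x_1\cdots x_n)^{k-1}$ occurs by Corollary 2.2. This contradicts the Combinatorial Nullstellensatz. ∎

*Proof of Theorem 1.3.* Put
$$S_{ij}=\{e\in\mathbb Z:\ |e|<m_{ij}/2,\ e\equiv b_j-b_i\ (\mathrm{mod}\ m_{ij})\}.$$
Then $|S_{ij}|\le1$. For $a_i\in A_i$ and $a_j\in A_j$, the congruence restriction says precisely that $a_i-a_j\notin S_{ij}$. Moreover $\operatorname{per}(\alpha_j^{i-1})$ is a sum of positive numbers. So the second paragraph of the preceding proof applies with $m=1$ and with $\alpha_i$ in place of $\zeta_i$. It gives more than $L=(k-n)n$ sums. ∎
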